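\documentclass[11pt,reqno]{amsart}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The Desmic conjecture for an arbitrary number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Edelstein--Kelly configuration is a finite set of points, colored with at least two colors, such that no line contains points of exactly two colors. We prove that the only such configuration in a real projective space that does not lie in a plane consists of the twelve vertices of three desmic tetrahedra. This proves the Desmic conjecture, with no restriction on the number of colors or on the number of points on a line.
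\end{abstract}

\maketitle

\section{Introduction}
A finite set $S$ of points in a real projective space, colored with at least two colors, is called an \emph{Edelstein--Kelly configuration} if every line that contains points of two different colors also contains a point of a third color. There are many such configurations in the plane. For example, one can color the vertices of a regular $2d$-gon alternately blue and green, and color the $d$ points at infinity of its sides red. There is also a classical example in three-dimensional space. It is formed by the vertices of three \emph{desmic tetrahedra}, any two of which are in perspective from each vertex of the third. These tetrahedra were studied by Stephanos \cite{Stephanos} in 1879. Their twelve vertices, and the sixteen lines that join vertices of different tetrahedra, form the Reye configuration.

In 1966, Edelstein and Kelly \cite{EK} proved a colored analog of the Sylvester--Gallai theorem: a configuration as above spans a space of dimension at most three. The desmic tetrahedra show that the bound is attained, and the assertion that there is no other three-dimensional example is known as the \emph{Desmic conjecture}. It is the subject of a paper of P.~Borwein \cite{Borwein}; see also the survey \cite{BM} for this circle of problems. More recently, the theorem of Edelstein and Kelly has been used in the study of polynomial identities, and robust and non-linear versions of it were found by Shpilka \cite{Shpilka}. These results bound the dimension of a configuration but do not describe the extremal ones. To our knowledge, the conjecture has remained open.

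In this paper, we prove that \emph{an Edelstein--Kelly configuration that does not lie in a plane has twelve points and three colors, and its color classes are the sets of vertices of three desmic tetrahedra} (see Theorem \ref{main}). The number of colors is not fixed in advance, the color classes may have different sizes, and a line may contain any number of points of each color.

We first fix a point $r\in S$ and study the planes through $r$ in which only a few lines join $r$ to points of other colors. This occupies Sections 2 and 3. Then we project from $r$ and dualize. We obtain an arrangement of great circles on a sphere, together with a second family of circles that cross the first one only at its vertices. In Sections 4 and 5, we find restrictions on the faces of the arrangement, and in Section 6, we show that they contradict Euler's formula unless $S$ is desmic.

The use of Euler's formula in problems of this kind goes back to Melchior \cite{Melchior}. The closest precedent for our method is the proof of Murty's conjecture on magic configurations by Ackerman, Buchin, Knauer, Pinchasi, and Rote \cite{ABKPR}. They consider two families of great circles with the same crossing property and redistribute the terms of Euler's formula among the vertices and faces. The device of moving charge along a row of quadrilaterals that ends in a triangle is also taken from there and from \cite{AT}. In our situation, the crossing property alone is not enough (see Remark \ref{icosahedron}). The new ingredients come from the third dimension. They are the labels that the colors induce on the sides of the faces, and a linear relation between the sides of a quadrilateral (Lemma \ref{relation}).

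\section{Edelstein--Kelly configurations}
Throughout the paper, $S$ denotes an Edelstein--Kelly configuration. Until the proof of Theorem \ref{main}, we assume that $S$ spans $\bbP^3=\bbP(V)$, where $V=\bbR^4$. We write $[v]$ for the point defined by a non-zero vector $v$.

Let $\epsilon_1,\ldots,\epsilon_4$ be the standard basis of $V$. We say that $S$ is \emph{desmic} if, after a projective transformation, its color classes are
\begin{equation}\label{desmic}
\begin{split}
T_1&=\{[\epsilon_1\pm\epsilon_2],\ [\epsilon_3\pm\epsilon_4]\},\\
T_2&=\{[\epsilon_1\pm\epsilon_3],\ [\epsilon_2\pm\epsilon_4]\},\\
T_3&=\{[\epsilon_1\pm\epsilon_4],\ [\epsilon_2\pm\epsilon_3]\}.
\end{split}
\end{equation}
These vectors are the positive roots of a root system of type $D_4$. The sum or the difference of two roots from different classes is a root from the third class, so \eqref{desmic} is indeed an Edelstein--Kelly configuration.

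Fix a point $r\in S$ and call its color \emph{red}. We also fix a vector that represents this point and denote it by the same letter. We will constantly use the following consequence of the definition: a line that contains a red point and a non-red point of $S$ contains two non-red points of different colors.

A \emph{spoke} is a line that joins $r$ to a non-red point of $S$. Thus, a point of $S$ that lies on no spoke is red.

\begin{lemma}\label{second}
A plane that contains a spoke $L$ and a point $q\in S\setminus L$ contains a second spoke. In particular, the spokes do not all lie in one plane.
\end{lemma}

\begin{proof}
If $q$ is not red, the line $rq$ is a spoke. If $q$ is red, join it to a non-red point of $L$. This line contains another non-red point, which is not on $L$. For the last assertion, apply the first one to a point $q$ outside a plane that supposedly contains all the spokes.
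\end{proof}

A spoke $L$ is called \emph{thin} if it contains exactly three points of $S$. In this case, there is a vector $m$, unique up to sign, such that the non-red points of $L$ are
\[
[m+r]\quad\text{and}\quad [m-r].
\]
We call $m$ a \emph{normalized vector} of $L$.

It is convenient to record the two colors by a vector. For each ordered pair $(a,b)$ of distinct colors, take a unit vector $e_{ab}$ in an auxiliary Euclidean space, in such a way that $e_{ba}=-e_{ab}$ and the vectors belonging to different unordered pairs are orthogonal. The \emph{label} of a normalized vector $m$ is $e(m)=e_{ab}$, where $a$ is the color of $[m+r]$ and $b$ is the color of $[m-r]$. Note that $e(-m)=-e(m)$.

\begin{lemma}\label{two}
Let $\Pi$ be a plane that contains exactly two spokes $L_1,L_2$. Then $r$ is the only red point on $L_1\cup L_2$, and the two spokes contain the same number $n\ge 2$ of non-red points. Moreover, the following assertions hold.
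\begin{itemize}
\item[(1)] Suppose that $n\ge 3$. Then each of the two components of $\Pi\setminus(L_1\cup L_2)$ contains a red point. The first and the last non-red points on the affine line $L_i\setminus\{r\}$ have the same color.
\item[(2)] Suppose that $n=2$, and let $m_1,m_2$ be normalized vectors of the spokes. Then a red point of $\Pi$ different from $r$ is one of the points $[m_1\pm m_2]$. The point $[m_1-m_2]$ belongs to $S$ if and only if $e(m_1)\ne e(m_2)$, and $[m_1+m_2]$ belongs to $S$ if and only if $e(m_1)\ne -e(m_2)$.
\end{itemize}
In both cases, $\Pi$ contains a red point outside $L_1\cup L_2$.
\end{lemma}

\begin{proof}
Let $X_i$ be the set of non-red points on $L_i$. If $q\ne r$ were a red point on $L_1$, the line joining $q$ to a point of $X_2$ would contain only one non-red point. The same applies to $L_2$.

Let $q\in \Pi\setminus(L_1\cup L_2)$ be a red point. The projection from $q$ defines a bijection $X_1\to X_2$ that changes the color of every point. Conversely, the line joining two points of $X_1$ and $X_2$ of different colors contains such a point $q$. Since each $X_i$ has at least two colors, at least one such $q$ exists, and $|X_1|=|X_2|$.

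Write the points of $L_i\setminus\{r\}$ in the form $[v_i+tr]$, $t\in\bbR$. The projection from $q=[v_1-av_2+br]$ is the map $t\mapsto (t-b)/a$, and this map determines $q$. There is at most one increasing and at most one decreasing affine map that sends $X_1$ onto $X_2$. Hence, there is at most one red point with $a>0$ and at most one with $a<0$. If we write $X_1=\{x_1<\cdots<x_n\}$ and $X_2=\{y_1<\cdots<y_n\}$, it follows that $x_i$ and $y_j$ have the same color unless $j=i$ or $j=n+1-i$.

Suppose that $n\ge 3$. Then $x_1$ and $x_n$ have the color of $y_2$, and $y_1$ and $y_n$ have the color of $x_2$. If there were only one point $q$, each point of $X_1$ would differ in color from exactly one point of $X_2$. But if $x,x'\in X_1$ have different colors, every point of $X_2$ differs in color from $x$ or from $x'$, and we would get $n\le 2$. So both signs of $a$ occur. This proves (1).

If $n=2$, take $v_i=m_i$. The two possible maps are $t\mapsto t$ and $t\mapsto -t$, with centers $[m_1-m_2]$ and $[m_1+m_2]$. By the above, the center belongs to $S$ if and only if the map changes the color of some point. This proves (2).
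\end{proof}

The next proposition will allow us to recognize the desmic configuration.

\begin{proposition}\label{three}
Suppose that $S$ is contained in the union of three planes $\Pi_1,\Pi_2,\Pi_3$ through a thin spoke $L$. Suppose also that each of $\Pi_1,\Pi_2$ contains exactly one more spoke, and that this spoke has the same colors as $L$. Then $S$ is desmic.
\end{proposition}

\begin{proof}
Let $L=\bbP(U)$, and choose vectors $u_j$ with $[u_j]\in\Pi_j\setminus L$ and $u_1+u_2+u_3=0$. We identify $\Pi_j\setminus L$ with $U$ by $x\mapsto [u_j+x]$, and denote by $A_j\subset U$ the colored set that corresponds to $S\cap\Pi_j\setminus L$. Three points $x_j\in\Pi_j\setminus L$ are collinear if and only if $x_1+x_2+x_3=0$, and their line contains no further point of $S$.

Let $m$ be a normalized vector of $L$. For $j=1,2$, choose a normalized vector $m_j$ of the second spoke in $\Pi_j$ with $e(m_j)=e(m)$. By Lemma \ref{two}, the points of $S$ in $\Pi_j\setminus L$ are $[m_j+r]$, $[m_j-r]$, and $[m_j+m]$. Thus, $A_1$ and $A_2$ are triangles whose vertices have the three colors of $L$, and the direction of the side opposite to a vertex is the point of $L$ of the same color as this vertex.

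The set $A_3$ is not empty, since a point of $A_1$ and a point of $A_2$ may have different colors. Let $x\in A_3$, and let $y,y'\in A_1$ be two vertices whose colors differ from the color of $x$. Then $-x-y$ and $-x-y'$ belong to $A_2$. They are the ends of the side parallel to $yy'$, so they have the colors of $y$ and $y'$ in some order. The color of $-x-y$ differs from that of $y$. Hence, $-x-y'$ has the color of $y$, and $-x-y$ has the color of $y'$. Their difference is $y-y'$, so $A_2$ is a translate of $A_1$ as a colored triangle.

Changing the vectors $u_j$, we may assume that $A_1=A_2=\{y,y',y''\}$ with $y+y'+y''=0$. Then $-x-y=y'$, that is, $x=y''$. Since $-2y''\notin A_2$, the point $x\in A_3$ has the same color as $y''\in A_1$. Joining vertices of $A_1$ and $A_2$ of different colors, we see that all three vertices occur in $A_3$. So $A_1=A_2=A_3$ as colored sets.

Put $c=\frac13(\epsilon_1+\epsilon_2+\epsilon_3)$. After a linear transformation of $V$, the vertices of the triangle are $\epsilon_i-c$ $(i=1,2,3)$, and $u_1=c+\epsilon_4$, $u_2=c-\epsilon_4$, $u_3=-2c$. This gives the points and the color classes in \eqref{desmic}.
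\end{proof}

\section{Planes with three or four spokes}
Let $\Pi$ be a plane that contains exactly $\mu\ge 2$ spokes. Their complement in $\Pi$ has $\mu$ connected components, which we call \emph{sectors}. They are cyclically ordered.

\begin{defn}\label{special}
A sector is called \emph{special} if it is bounded by two thin spokes, and these have normalized vectors $m,m'$ such that $e(m)\ne e(m')$ and $[m-m']$ is the only point of $S$ in the sector.
\end{defn}

\begin{proposition}\label{sectors}
If $\mu=3$, no sector is special. If $\mu=4$, two non-adjacent sectors cannot both be special.
\end{proposition}

\begin{proof}
Consider a special sector, and let $q=[m-m']$ be its red point. We use the affine coordinates
\[
(x,y)\mapsto \Bigl[\frac{1-x}{2}\,m+\frac{1+x}{2}\,m'+yr\Bigr]
\]
on $\Pi$. Then $r$ and $q$ are the points at infinity of the vertical and the horizontal lines, respectively. The spokes that bound the sector are $x=\pm1$, and their non-red points are the four \emph{outer points} $(\pm1,\pm1)$. All the remaining points of $S\cap\Pi$ lie in the strip $|x|<1$. We claim that
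\begin{equation}\label{star}
\text{the non-red points of $\Pi$ do not lie on two lines through $q$.}
\end{equation}
Indeed, the two lines would be $y=\pm1$, and they would contain at least $2\mu\ge 6$ non-red points. By Lemma \ref{two}(1), applied to $q$ in place of $r$, the two outer points on each of these lines would have the same color. This means that $e(m)=e(m')$, a contradiction.

Every non-red point shares its horizontal line with another one. If $\mu=3$, this puts the non-red points of the third spoke on the lines $y=\pm 1$, contrary to \eqref{star}.

Now let $\mu=4$, let $x=c_1$ and $x=c_2$ be the other two spokes, where $c_1<c_2$, and assume that the sector $c_1<x<c_2$ is special. Let $(c_i,a_i)$ and $(c_i,b_i)$, $a_i<b_i$, be the four non-red points on these spokes. We call them the \emph{inner points}. The red point $q'$ of this sector is a diagonal point of the quadrangle of inner points. Since it lies between the two spokes, it is the intersection of the line $D_1$ through $(c_1,a_1),(c_2,b_2)$ and the line $D_2$ through $(c_1,b_1),(c_2,a_2)$. The line joining $q'$ to an outer point contains another non-red point. Therefore,
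\begin{equation}\label{outer}
\begin{split}
&\text{each outer point lies on $D_1\cup D_2$,}\\
&\text{or is collinear with $q'$ and another outer point.}
\end{split}
\end{equation}
Each of the heights $a_1,b_1,a_2,b_2$ either occurs on both spokes or is equal to $\pm1$. Up to reflections in the coordinate axes, there are three cases.

\smallskip
\emph{Case 1: $a_1=a_2<-1$, $b_1=-1$, $b_2=1$.} The point $q'$ lies in the strip $|x|<1$ below the line $y=-1$, so it is not collinear with two outer points. The lines $D_1,D_2$ cross the line $y=-1$ inside the strip, so they do not contain $(1,-1)$. This contradicts \eqref{outer}.

\smallskip
\emph{Case 2: $-1=a_1<b_1=a_2<b_2=1$.} The lines $D_1,D_2$ contain no outer point, and $q'$ lies in the open square $|x|,|y|<1$. By \eqref{outer}, $q'=(0,0)$. Hence, the inner points are $(-c,-1)$, $(-c,0)$, $(c,0)$, $(c,1)$ for some $0<c<1$.

The point $(-c,0)$ differs in color from one of the points $(1,\pm1)$. The line joining them contains no other non-red point, so it contains a red point $p=(x_0,y_0)$. This point lies in the open square and is different from $q'$, and hence $c<|x_0|<1$. Consider the two outer points whose abscissa has the sign opposite to that of $x_0$. The line joining either of them to $p$ must contain another non-red point, which can only be one of $(\pm c,0)$ or the opposite outer point. So each of the two segments from these outer points to $p$ crosses the line $y=0$ before reaching $p$. This gives both $y_0>0$ and $y_0<0$, a contradiction.

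\smallskip
\emph{Case 3: $a_1=a_2$, $b_1=b_2$.} This is the only remaining case, so we have proved that $q$ is a diagonal point of the quadrangle of inner points. Exchanging the roles of the two sectors, we find that $q'$ is a diagonal point of the quadrangle of outer points, that is, $q'=(0,0)$. Thus, the inner points are $(\pm c,\pm d)$ with $0<c<1$ and $d>0$. By \eqref{star} and its analog for $q'$, we have $d\ne 1$ and $d\ne c$. Therefore, the eight non-red points lie on the smooth conic
\[
K:\ (1-d^2)x^2+(c^2-1)y^2=c^2-d^2.
\]
Denote them by $p_i$, $i\in\mathbb{Z}/8$, in their cyclic order on $K$.

Let $p$ be any red point of $\Pi$. Each line $pp_i$ contains a second point $p_j$. Hence, $p\notin K$, and the involution of $K$ cut out by the lines through $p$ permutes the points $p_i$ and fixes none of them. It preserves or reverses the cyclic order, so it acts by $i\mapsto i+4$ or by $i\mapsto s-i$ with $s$ odd. It follows that the line $p_ip_{i+2}$ contains no third point of $S$. So $p_i$ and $p_{i+2}$ have the same color, and only two colors occur among the points $p_i$. On the other hand, any two of the points $(1,1),(1,-1),(-1,1)$ are collinear with one of the red points $r,q,q'$, and with no third point of $K$. So these three points have different colors, a contradiction.
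\end{proof}

\section{The arrangement of great circles}
From now on, until Theorem \ref{main}, we assume that $S$ is \emph{not} desmic.

Let $\Sigma$ be a sphere centered at the origin in the three-dimensional space of linear forms on $V$ that vanish at $r$. We consider a vector of $V$ as a linear function on $\Sigma$. A point $p\ne r$ defines a great circle on $\Sigma$, which depends only on the line $rp$. Let $\calA$ be the arrangement formed by the circles of the spokes. By Lemma \ref{second}, these circles have no common point. So they divide $\Sigma$ into convex polygons with at least three sides, the \emph{faces} of $\calA$.

A pair of antipodal vertices of $\calA$ corresponds to a plane that contains at least two spokes. The number $\mu(t)$ of circles of $\calA$ through a vertex $t$ is the number of spokes in this plane. We say that $t$ is \emph{double} if $\mu(t)=2$ and \emph{multiple} otherwise. There are $2\mu(t)$ \emph{corners} of faces at $t$. Each pair of opposite corners corresponds to a sector of the plane, which consists of the points whose circles pass through $t$ and enter these two corners.

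A \emph{red circle} is the circle of a point of $S$ that lies on no spoke. Red circles are not part of $\calA$. By Lemma \ref{second}, they meet the circles of $\calA$ only at vertices. Hence, a red circle that enters a face crosses it along a diagonal. We say that a corner of a face is \emph{cut} if a red circle enters the face at this corner. Thus:
\begin{itemize}
\item no corner of a triangle is cut;
\item a red circle that cuts a corner of a quadrilateral also cuts the opposite corner.
\end{itemize}

An edge is called \emph{thin} if it lies on the circle of a thin spoke. By Lemma \ref{two}, the four edges at a double vertex are all thin or all not thin. In the first case, we call the vertex thin. If a thin edge is a side of a face $F$, we choose the normalized vector $m$ of the spoke that is positive inside $F$. We call $m$ the \emph{vector}, and $e(m)$ the \emph{label}, of this side of $F$. Both depend only on the circle and on the hemisphere that contains $F$, and both change sign when we pass to the other hemisphere. Lemma \ref{two} now takes the following form.

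\begin{lemma}\label{corners}
At a double vertex that is not thin, all four corners are cut. At a thin double vertex, a corner whose sides have vectors $m,m'$ is cut if and only if $e(m)\ne e(m')$, and then $[m-m']$ is the only point of $S$ in the corresponding sector.
\end{lemma}

In particular, of two adjacent corners at a double vertex, at least one is cut. Also, a double vertex of a triangle is thin, and the two sides of the triangle at this vertex have the same label.

\begin{lemma}\label{relation}
Let $Q$ be a quadrilateral with thin sides, and let $m_1,\ldots,m_4$ be their vectors in cyclic order. Suppose that all corners of $Q$ are cut, and that all its vertices are double, except possibly the vertex $t$ between the fourth and the first sides. Then
\[
m_1+m_3=m_2+m_4,
\]
and $[m_1-m_4]$ is the only point of $S$ in the sector that corresponds to the corner of $Q$ at $t$.
\end{lemma}

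\begin{proof}
The circle of $[m_1-m_2]$ also cuts the corner between the third and the fourth sides. By Lemma \ref{corners}, we have $m_1-m_2=\alpha(m_4-m_3)$ in $V$ for some $\alpha\in\bbR$. The circle of $[m_2-m_3]$ passes through $t$. So, at the point $t$, we have $m_1=m_4=0$ and $m_2=m_3>0$. This gives $\alpha=1$. Finally, a circle cuts the corner at $t$ if and only if it cuts the opposite corner, and the only point of $S$ whose circle does so is $[m_2-m_3]=[m_1-m_4]$.
\end{proof}

\begin{lemma}\label{triangle}
A triangle with three double vertices shares an edge with at most one quadrilateral.
\end{lemma}

\begin{proof}
Let $u,v,w$ be the vertices, and suppose that the faces across $uv$ and $uw$ are quadrilaterals. Let $s$ and $s'$ be their vertices opposite to $u$. Since $v$ and $w$ are double, $s,v,w,s'$ are consecutive vertices on a circle $C$ of $\calA$. The corners of the two quadrilaterals at $u$ are opposite to each other and adjacent to a corner of the triangle. Hence, they are cut by the same red circle. It passes through $s$ and $s'$, and so $s'=\pm s$.

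The set of vertices on $C$ is centrally symmetric and has at least four elements. Since three steps along $C$ lead from $s$ to $\pm s$, it has exactly six. By Lemma \ref{second}, $S$ is contained in the union of the three corresponding planes through the spoke of $C$. The planes of $v$ and $w$ satisfy the assumptions of Proposition \ref{three}, because the three sides of the triangle have the same label. Thus, $S$ is desmic, contrary to our assumption.
\end{proof}

\begin{remark}\label{icosahedron}
For the configuration \eqref{desmic}, the arrangement $\calA$ consists of four circles and forms a spherical cuboctahedron. The three red circles are made up of the diagonals of its squares. A similar figure is formed by the six circles of the icosidodecahedron and the ten circles made up of the diagonals of its pentagons. Here, too, the second family crosses the first one only at vertices, and passes through all of them. By Lemma \ref{corners}, this figure does not come from a configuration in space.
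\end{remark}

\section{Ladders}
A face is called \emph{plain} if all its vertices are double. A \emph{rung} is a thin edge whose two ends are double. The other two circles of $\calA$ through its ends are its \emph{rails}. They belong to thin spokes.

If a rung is a side of a plain quadrilateral, the opposite side is a rung with the same rails. Starting from any rung, we continue in this way in both directions. The faces that we meet follow one another inside a lune bounded by the rails, so the process stops. We obtain a sequence of faces
\[
F_0,F_1,\ldots,F_n,\qquad n\ge 1,
\]
in which consecutive faces share a rung, $F_1,\ldots,F_{n-1}$ are plain quadrilaterals, and $F_0,F_n$ are not. We call it a \emph{ladder} with \emph{ends} $F_0$ and $F_n$. Every rung belongs to exactly one ladder.

The sides of $F_j$ that lie on the two rails have labels $e,e'$ that do not depend on $j$. We define the \emph{capacity} of the ladder to be
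\[
1+e\cdot e'\in\{0,1,2\}.
\]
If one of the ends is a triangle, then $e=e'$, and the capacity is equal to $2$.

\begin{proposition}\label{twoends}
The two ends of a ladder are not both triangles.
\end{proposition}

\begin{proof}
Suppose that they are. Then the ladder fills the lune $\{m\ge 0,\ m'\ge 0\}$, where $m,m'$ are normalized vectors of two thin spokes $L,L'$, and $e(m)=e(m')$. We have $n\ne1$, since one of two adjacent corners at a double vertex is cut. If $n=2$, the circle of $L$ has six vertices, four of which are double vertices of triangles, and $S$ is desmic by Proposition \ref{three}. So $n\ge 3$.

Let $\Pi$ be the plane spanned by $L$ and $L'$. We project $S\setminus\{r\}$ from $r$ to a plane, and take the image of $\Pi$ as the line at infinity. Explicitly, we fix a vector $v$ with $[v]\notin\Pi$ and send $[v-xm-ym'+zr]$ to $(x,y)$. The circle of this point crosses one side of the lune where $v/m=x$, and the other side where $v/m'=y$.

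It follows that the spokes not in $\Pi$ are those of the $n$ rungs. For a suitable sign of $v$, their images $P_j=(x_j,y_j)$ satisfy
\[
x_1<\cdots<x_n,\qquad y_1<\cdots<y_n.
\]
The circle of any other point of $S\setminus\Pi$ is a red circle, and it crosses the lune along a diagonal of some quadrilateral $F_j$. The image of such a point is $(x_j,y_{j+1})$ or $(x_{j+1},y_j)$.

Since the two rails have the same label, the two corners of $F_j$ at the ends of a rung are either both cut or both not cut. So, if one corner of $F_j$ is cut, all four are. In this case, Lemma \ref{relation} says that the vectors of the two rungs of $F_j$ add up to $m+m'$, and this gives $x_{j+1}-x_j=y_{j+1}-y_j$. Thus, $F_j$ defines a square with sides parallel to the axes and diagonal $P_jP_{j+1}$. Its other two vertices are images of red points, and we call them \emph{red vertices}. The image of $S\setminus\Pi$ consists of the points $P_j$ and the red vertices. Each $P_j$ is a vertex of at least one square, because one of the two faces along a rung has a cut corner there.

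Let us show that $\Pi$ contains no third spoke. Its image would be the point at infinity of the lines with some slope $\lambda\ne 0,\infty$. If $\lambda<0$, the line of slope $\lambda$ through $P_1$ contains the images of two spokes and no other point of the image of $S$. This contradicts the last assertion of Lemma \ref{two}. If $\lambda>0$, consider the highest line of slope $\lambda$ that meets the image of $S\setminus\Pi$. It contains no $P_j$, since the upper left vertex of a square at $P_j$ would lie above it. So it contains a red vertex and the image of exactly one spoke. This contradicts Lemma \ref{second}.

Call a line \emph{oblique} if it has finite positive slope and contains a red vertex and one of the points $P_j$. By Lemma \ref{second} and the previous paragraph, an oblique line contains two points $P_a,P_b$ with $a<b$. Suppose that its slope is not equal to $1$, and take a square with vertex $P_b$. Then $P_a$ is not a vertex of this square, so it lies strictly below and to the left of it. Joining $P_a$ to the two red vertices of the square, we get an oblique line of larger slope and an oblique line of smaller slope. Since there are finitely many oblique lines, all of them have slope $1$. But $n\ge3$, so the lines joining $P_1$ to the two red vertices of the square at $P_n$ are oblique, and their slopes are different. This contradiction proves the assertion.
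\end{proof}

We need one more fact, which concerns pentagons. A pentagon is called \emph{critical} if it is plain, has thin sides, and shares no edge with a triangle. It is an end of five ladders, one through each side. We say that a side is \emph{pointed} if the other end of its ladder is a triangle.

\begin{lemma}\label{row}
Let $P$ be a critical pentagon, and let $s$ be a side of $P$ lying on a circle $C$. Suppose that the two sides adjacent to $s$ are pointed, and that the face across $s$ is a plain quadrilateral. Let $\Lambda(P,s)$ be the ladder through this quadrilateral that has $C$ as a rail. Then the following assertions hold.
\begin{itemize}
\item[(1)] Neither end of $\Lambda(P,s)$ is a triangle.
\item[(2)] If an end of $\Lambda(P,s)$ is a critical pentagon, and $s'$ is its side on $C$, then neither of the two sides adjacent to $s'$ is pointed.
\item[(3)] The pair $(P,s)$ is determined by the ladder $\Lambda(P,s)$ and its rail $C$.
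\end{itemize}
\end{lemma}

\begin{proof}
The ladders through the two sides adjacent to $s$ together form a row $I_1,\ldots,I_N$ of consecutive faces along one side of $C$. The faces $I_1,I_N$ are triangles, one of the faces $I_3,\ldots,I_{N-2}$ is $P$, and all the others are plain quadrilaterals. Let $O_j$ be the face that shares an edge on $C$ with $I_j$. The vertex of $C$ between $I_j$ and $I_{j+1}$ is double, so $O_j$ and $O_{j+1}$ share an edge.

The corner of $O_1$ at the vertex between $I_1$ and $I_2$ is adjacent to a corner of the triangle $I_1$. So it is cut, and $O_1$ is not a triangle. If $O_1$ were a plain quadrilateral, $I_1$ would have three double vertices and two quadrilateral neighbors $O_1$ and $I_2$, contrary to Lemma \ref{triangle}. Also, $O_1$ is not a critical pentagon, since it is adjacent to $I_1$. The same holds for $O_N$.

Next, suppose that $O_j$ is a triangle, so that $1<j<N$. Then $I_j\ne P$, and hence $I_j$ is a quadrilateral. If $O_{j-1}$ or $O_{j+1}$ were a plain quadrilateral, all vertices of $O_j$ would be double, again contrary to Lemma \ref{triangle}. Therefore, in the row $O_1,\ldots,O_N$, a triangle is never next to a plain quadrilateral. By definition, it is never next to a critical pentagon either.

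Now let $O_j$ be a plain quadrilateral or a critical pentagon, and consider a ladder with rail $C$ that contains $O_j$. It cannot continue through $O_1$ or $O_N$, so it lies in the row $O_1,\ldots,O_N$. By the previous paragraph, neither of its ends is a triangle. This proves (1) and (2).

To prove (3), take any plain quadrilateral of $\Lambda(P,s)$ and pass to the adjacent face across $C$. Going along $C$ in both directions until the first triangles, we recover the row $I_1,\ldots,I_N$, and $P$ is the only pentagon in it.
\end{proof}

\section{The Desmic conjecture}
Let $k(F)$ denote the number of sides of a face $F$. We assign the \emph{charge} $8(3-\mu(t))$ to each vertex $t$ and the charge $8(3-k(F))$ to each face $F$. The number of edges is equal to $\sum_t\mu(t)$ and also to $\frac12\sum_F k(F)$. So, by Euler's formula,
\begin{equation}\label{euler}
\sum_t 8(3-\mu(t))+\sum_F 8(3-k(F))=48.
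\end{equation}
We redistribute the charges by the following rules.
\begin{itemize}
\item[(R1)] Each double vertex gives $2$ to each of its four faces.
\item[(R2)] For each edge that joins a thin double vertex $u$ to a multiple vertex, each of the two faces along the edge receives $-e\cdot e'$, where $e,e'$ are the labels of the two sides of this face at $u$.
\item[(R3)] If one end of a ladder is a triangle, it gives $2$ to the other end.
\item[(R4)] If $(P,s)$ is as in Lemma \ref{row} and the capacity of $\Lambda(P,s)$ is not zero, then $P$ gives $\frac12$ to each end of $\Lambda(P,s)$.
\end{itemize}
The two amounts in (R2) add up to zero, since exactly one of the two labels changes sign when we cross the edge. Thus, the total charge is still $48$. The double vertices now have charge $0$, and the charges of the multiple vertices have not changed.

By Lemma \ref{row}(1), no ladder is used in both (R3) and (R4). By Lemma \ref{row}(3), a ladder is used in (R4) at most once for each of its rails. Therefore, \emph{the amount that an end of a ladder receives through this ladder does not exceed its capacity}.

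Let us divide the amount received at a corner under (R1) equally between the two sides of the corner. Then each side of a face brings to this face at most the following amount.
\begin{equation}\label{table}
\begin{array}{c|c|c}
\text{double ends of the side}&\text{thin side}&\text{other side}\\ \hline
0&0&0\\
1&1-e\cdot e'\le 2&1\\
2&3+f\cdot f'\le 4&2
\end{array}
\end{equation}
Here $e,e'$ are the labels of the two sides of the face at the double end, and $f,f'$ are the labels of the two sides adjacent to the given one. We call the net amount received by a face under (R1)--(R4) its \emph{income}.

\begin{lemma}\label{faces}
After the redistribution, every face that is not a quadrilateral has charge at most $0$.
\end{lemma}

\begin{proof}
We must show that the income of a face with $k\ne 4$ sides is at most $8(k-3)$. If $k\ge 6$, it is at most $4k\le 8(k-3)$.

Consider a triangle. Its double vertices are thin, and the two labels at each of them are equal. So a side with one double end brings $0$. A side with two double ends is a rung. It brings $2$ under (R1), and the triangle gives this amount away under (R3). By Proposition \ref{twoends} and Lemma \ref{row}(1), the triangle receives nothing through the ladder. Hence, its income is $0$.

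It remains to show that the income of a pentagon $P$ is at most $16$. If $P$ has a multiple vertex, \eqref{table} gives the bound $2+2+4+4+4$. If $P$ is plain and its sides are not thin, its income is $10$. So we may assume that $P$ is plain and has thin sides. We number the sides cyclically by $i\in\mathbb{Z}/5$ and denote their labels by $e_i$.

Suppose that $P$ shares a side, say the second one, with a triangle. The labels $e_1,-e_2,e_3$ of the triangle are equal. By \eqref{table}, the income of $P$ is at most
\[
15+\sum_i e_{i-1}\cdot e_{i+1}=15+e_1\cdot e_3+(e_1+e_2)\cdot e_4+(e_2+e_3)\cdot e_5=16.
\]

Now let $P$ be critical, and let $a$ be the number of its pointed sides. If the side $i$ is pointed, then $e_{i-1}=e_{i+1}$. Under (R1)--(R3), the pentagon receives $10+2a$. Let $b$ be the number of pairs $\{i,i+2\}$ in which neither side is pointed. By Lemma \ref{row}(2), a gift under (R4) that arrives through the side $i$ and uses the circle of the side $i\pm1$ as the rail $C$ is possible only if neither $i$ nor $i\pm2$ is pointed. By Lemma \ref{row}(3), there is at most one such gift for each $i$ and each sign. So $P$ receives at most $b$ under (R4).

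For $a=0,1,2$, we have $b\le 5,3,2$, respectively, and hence $10+2a+b\le 16$. For the remaining cases, we use the following claim.

\smallskip
\emph{Suppose that the sides $i-1$ and $i+1$ are pointed and the face $F$ across the side $i$ is a plain quadrilateral. Suppose also that $e_i\in\{e_{i-1},e_{i+1}\}$ and $e_{i-1}\ne -e_{i+1}$. Then $P$ gives away $1$ at the side $i$ under {\rm (R4)}.}

\smallskip
Indeed, the labels of $F$ are $e_{i-1},-e_i,e_{i+1},f$ for some $f$, and the capacity of the ladder in (R4) is $1-e_i\cdot f$. Suppose that it is zero, that is, $f=e_i$. By symmetry, we may assume that $e_i=e_{i+1}$. Then the corner of $F$ with labels $e_{i+1},f$ is not cut. So the opposite corner is not cut, and $e_{i-1}=-e_i=-e_{i+1}$. This contradiction proves the claim.

Let $a=3$. If the two sides that are not pointed are adjacent, then $b=0$ and we are done. Otherwise, we may assume that these are the sides $2$ and $5$. Then $b=1$ and $e_2=e_3=e_4=e_5$. Suppose that $P$ receives something under (R4) through a side $i\in\{2,5\}$. Then the ladder through this side contains a plain quadrilateral and has non-zero capacity. So the face across the side $i$ is a plain quadrilateral, and $e_{i-1}\ne -e_{i+1}$. By the claim, $P$ gives away $1$, and its income is at most $16$.

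Finally, let $a\ge4$. Then $b=0$, and all five labels are equal. The face across a pointed side of a critical pentagon is a plain quadrilateral. So the claim applies to every $i$ such that the sides $i-1,i,i+1$ are pointed. The income is at most $18-2$ if $a=4$, and at most $20-5$ if $a=5$.
\end{proof}

Let us turn to the quadrilaterals, whose initial charge is $-8$. A plain quadrilateral is not an end of a ladder, so its income is $8$. By \eqref{table}, a quadrilateral with at most two double vertices has income at most $8$. If there are exactly three double vertices, the four sides are all thin or all not thin, and in the second case the income is $6$.

So let $Q$ be a quadrilateral with thin sides and exactly one multiple vertex $t$. Let $e_1,\ldots,e_4$ be its labels in cyclic order, with $t$ between the fourth and the first sides. By \eqref{table}, its final charge is at most
\begin{equation}\label{delta}
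\begin{split}
\delta(Q)&=-8+(1-e_1\cdot e_2)+(3+e_1\cdot e_3)+(3+e_2\cdot e_4)+(1-e_3\cdot e_4)\\
&=(e_1-e_4)\cdot(e_3-e_2).
\end{split}
\end{equation}
If $\delta(Q)>0$, we say that $Q$ is a \emph{positive quadrilateral at $t$}.

\begin{lemma}\label{vertices}
For each multiple vertex $t$, the sum of the numbers $\delta(Q)$ over the positive quadrilaterals at $t$ is at most $8(\mu(t)-3)$.
\end{lemma}

\begin{proof}
Put $\mu=\mu(t)$, and let $Q$ be a positive quadrilateral at $t$. By \eqref{delta}, $e_1\ne e_4$ and $e_2\ne e_3$. Suppose that $e_1=e_2$. Then the corner between the first two sides is not cut, so neither is the opposite corner. Hence, $e_3=e_4$ and $\delta(Q)=-|e_1-e_3|^2\le 0$, which is false. Thus, all corners of $Q$ are cut. By Lemma \ref{relation}, the corner of $Q$ at $t$ corresponds to a special sector.

Consider the finite set of all functions $\chi$ from the labels to $\{\pm1\}$ with $\chi(-e)=-\chi(e)$. The average of $\chi(e)\chi(e')$ over this set is $e\cdot e'$. Therefore, $\delta(Q)$ is the average of
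\[
(\chi(e_1)-\chi(e_4))(\chi(e_3)-\chi(e_2)).
\]
This number is equal to $4$ if the signs $\chi(e_1),\ldots,\chi(e_4)$ alternate, and it is at most $0$ otherwise. In the first case, we call the positive quadrilateral $Q$ \emph{alternating}. It suffices to show that, for a fixed $\chi$, there are at most $2(\mu-3)$ alternating quadrilaterals at $t$.

Two alternating quadrilaterals cannot occupy adjacent corners at $t$. Indeed, the other end of their common edge is a double vertex, and the product of the two signs at this vertex changes when we cross the edge. So there are at most $\mu$ of them, and this is enough if $\mu\ge 6$.

If $\mu=3$, there are none, by Proposition \ref{sectors}. Let $\mu=4$. Among any three pairwise non-adjacent corners out of eight, there are two that are separated by exactly one corner. They correspond to non-adjacent sectors. By Proposition \ref{sectors}, there are at most two alternating quadrilaterals.

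Let $\mu=5$, and suppose that there are five. They occupy every second corner, so all ten edges at $t$ are thin. Go once around $t$, and mark each edge with the sign $\chi(e)$, where $e$ is its label in the face that we enter. Opposite edges get opposite marks. The two edges at the corner of an alternating quadrilateral get the same mark, because $\chi(e_1)=-\chi(e_4)$. The same is then true for the opposite corner. Since $5$ is odd, our five corners and their opposites are all the ten corners. Hence, all marks are equal, a contradiction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $S$ be a finite set of points in $\bbP^n(\bbR)$, colored with at least two colors, such that no line contains points of exactly two colors. Suppose that $S$ does not lie in a plane. Then $S$ spans a three-dimensional subspace, and, in suitable coordinates on this subspace, its color classes are the three sets $T_1,T_2,T_3$ from \eqref{desmic}.
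\end{theorem}

\begin{proof}
First, suppose that $S$ spans a three-dimensional space and is not desmic. We redistribute the charges as above. The double vertices have charge $0$. By Lemma \ref{faces} and the discussion after it, a face has charge at most $0$ unless it is a positive quadrilateral $Q$, and then its charge is at most $\delta(Q)$. By Lemma \ref{vertices}, a multiple vertex and the positive quadrilaterals at it together have charge at most $0$. So the total charge is at most $0$, contrary to \eqref{euler}.

Now suppose that $S$ spans a space of dimension at least four. A general projection to $\bbP^3$ is injective on $S$, creates no new collinear triples, and maps $S$ onto a set that spans $\bbP^3$. By the first part, the image is desmic. All points in \eqref{desmic} are obtained from the four points
\[
[\epsilon_1-\epsilon_2],\quad [\epsilon_2-\epsilon_3],\quad [\epsilon_3-\epsilon_4],\quad [\epsilon_3+\epsilon_4]
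\]
by repeatedly adding the third point of a collinear triple. Hence, $S$ lies in the span of four of its points, a contradiction.
\end{proof}

\begin{corollary}
Let $S_1,\ldots,S_k$, $k\ge 2$, be disjoint non-empty finite sets in a real projective space whose union does not lie in a plane. If $k\ne 3$, or if one of the sets does not consist of exactly four points, then there is a line that meets exactly two of the sets.
\end{corollary}

The theorem has the following dual form. It applies, in particular, to three coprime members of a pencil of hypersurfaces that are unions of real hyperplanes.

\begin{corollary}\label{dual}
Let $f_1,f_2,f_3$ be non-constant, pairwise coprime products of real linear forms. Suppose that each of them vanishes at the common real zeros of the other two, and that their linear factors span a space of dimension at least four. Then, after a linear change of variables and up to multiplicities and constants, $f_1,f_2,f_3$ are
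\[
(x_1^2-x_2^2)(x_3^2-x_4^2),\quad (x_1^2-x_3^2)(x_2^2-x_4^2),\quad (x_1^2-x_4^2)(x_2^2-x_3^2).
\]
\end{corollary}

\begin{proof}
Let $\ell$ and $\ell'$ be linear factors of two different polynomials. The third polynomial vanishes on the real subspace $\ell=\ell'=0$, so one of its factors is a linear combination of $\ell$ and $\ell'$. Thus, the factors form an Edelstein--Kelly configuration in the dual projective space, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
Theorem \ref{main} is false over $\bbC$. If we replace the exponent $2$ in Corollary \ref{dual} by any $d\ge 3$, the three polynomials still belong to a pencil (see \cite[Section 6]{PY}). Their $6d$ linear factors form an Edelstein--Kelly configuration that spans $\bbP^3(\bbC)$. We do not know whether there are non-planar complex configurations other than these and the desmic one.
\end{remark}

\end{document}
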